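\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\Ge}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A simple construction of rank-metric codes\\ that are list decodable beyond the unique decoding radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Xing and Yuan (2015) asserts the existence of rank-metric codes of rate $R$ in $\MM_{n\times(r-1)n}(\F_q)$ that can be efficiently list decoded up to radius $\frac{c}{c+1}\left(1-\frac{r-1}{r-c}R-\Ge\right)$. The list size is $O(\exp(1/\Ge^2))$ for an explicit code and $O(1/\Ge)$ for a randomly sampled one. Their argument uses two-variable polynomials, periodic subspaces, subspace designs and hierarchical subspace-evasive sets.

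We give a short, self-contained proof of both assertions that uses none of these tools and lowers the explicit list size to $\exp(O(1/\Ge))$. The idea is to fold a Gabidulin code by an element $\theta$ such that the message polynomials preserve each line $\theta^j\F_{q^n}$. Every evaluation then takes only $n$ symbols, and the standard linear-algebraic decoder confines the list to an affine space of dimension at most $c-1$ over $\F_{q^n}$. Two elementary counting arguments prune this space. We also show that, for some parameters, the code in the arXiv version of Xing and Yuan's paper cannot satisfy the theorem, so that a change of code is necessary.
\end{abstract}

\section{Introduction}
A rank-metric code is a subset $\mC$ of the space $\MM_{n\times t}(\F_q)$ of $n\times t$ matrices, $n\le t$, in which distance is measured by the rank of the difference. Its rate is $R=(\log_q|\mC|)/(nt)$. Such codes go back to Delsarte \cite{Del} and Gabidulin \cite{Ga85}, and they are used for error control in network coding \cite{KK08}. Unique decoding handles errors of rank up to about $(1-R)n/2$. This paper is concerned with passing that radius in polynomial time while the ratio $n/t$ is a fixed constant such as $1/2$.

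\begin{defn}
A code $\mC\subseteq\MM_{n\times t}(\F_q)$ is $(\tau,L)$-list decodable if, for each $Y\in\MM_{n\times t}(\F_q)$, at most $L$ codewords $M$ satisfy $\rank(Y-M)\le\tau n$. A list-decoding algorithm finds these codewords from $Y$.
\end{defn}

\subsection{Known results}
Ding \cite{D15} showed that the best rate for radius $\tau$ and polynomial list size is asymptotically $(1-\tau)(1-\frac nt\tau)$, and that random codes approach it. Some Gabidulin codes have exponentially large lists just beyond the unique decoding radius \cite{RWZ}. Random Gabidulin codes with small ratio have short lists up to radius $1-R-\Ge$ (see \cite{YZ26} and its references), but that result is combinatorial and supplies no algorithm.

On the algorithmic side, Mahdavifar and Vardy \cite{MV12} and Guruswami, Narayanan and Wang \cite{GNW12} introduced folded Gabidulin codes. Their bounds on the list size are exponential unless the rate tends to $0$. Guruswami and Xing \cite{GX13} reached radius $1-R-\Ge$ with positive rate and constant list size, and Guruswami, Wang and Xing \cite{GWX16} did so with explicit codes. In both works the ratio $n/t$ tends to $0$ with $\Ge$.

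Xing and Yuan \cite{XY} stated the first result for a fixed ratio $1/(r-1)$, which is the subject of this paper. They describe the list by a periodic subspace. To prune it deterministically they combine the subspace designs of \cite{GK} with the varieties of \cite{DL12}, and to prune it randomly they use the hierarchical subspace-evasive sets of \cite{GX12}. One step of the arXiv version of their argument is incorrect, as we explain in Remark \ref{rmk:gap}. Liu, Xing and Yuan \cite{LXY23} later modified the approach to treat ratios up to $2/3$.

\subsection{Our results}
We prove the main theorem of \cite{XY} in the following form. As in that paper, $r$, $c$ and $q$ are constants and $n$ grows.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $r$ be a prime power, let $1\le c\le r-1$ be an integer, and let $q=r^\ell$ with $\gcd(r-1,\ell n)=1$. Let $R,\Ge>0$ be such that
\[
\tau:=\frac{c}{c+1}\left(1-\frac{r-1}{r-c}\,R-\Ge\right)\ge0 .
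\]
\begin{itemize}
\item[{\rm(i)}] There is an explicit $\F_q$-linear code in $\MM_{n\times(r-1)n}(\F_q)$ of rate at least $R$ that is $(\tau,q^{2c^2/\Ge})$-list decodable.
\item[{\rm(ii)}] For $n\ge5c/\Ge$, one can sample a code in $\MM_{n\times(r-1)n}(\F_q)$ of rate at least $R$ that is $\left(\tau,\frac{r-1}{r-c}\cdot\frac8\Ge\right)$-list decodable with probability at least $1-q^{-(r-1)n^2}$.
\end{itemize}
In both cases, construction, encoding and list decoding take time $\poly(n,\exp(1/\Ge))$.
\end{theorem}

\begin{rmk}
\begin{itemize}
\item[(i)] The list size in part (i) is $\exp(O(1/\Ge))$. In particular it is $O(\exp(1/\Ge^2))$, the bound stated in \cite{XY}.
\item[(ii)] The threshold on $n$ in part (ii) makes the phrase ``with high probability'' in \cite{XY} quantitative. The hypotheses of \cite[Proposition 4.7]{XY} also require $n=\Omega(1/\Ge)$.
\item[(iii)] For $r=3$ and $c=2$ the ratio is $1/2$ and the radius is $\frac23(1-2R-\Ge)$. This exceeds $(1-R)/2$ when $R<1/5$ and $\Ge$ is small.
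\end{itemize}
\end{rmk}

\subsection{Our techniques}
Put $K=\F_{q^n}$ and $h=r-1$. A row of a folded Gabidulin codeword has the form
\[
\bigl(f(\alpha),f(\theta\alpha),\dots,f(\theta^{h-1}\alpha)\bigr),
\]
where $f$ is a linearized polynomial. With $n$ rows there are $hn$ linearly independent evaluation points. Each value therefore normally takes $hn$ symbols of $\F_q$, and the matrix has $h^2n$ columns. We take $\alpha$ and the coefficients of $f$ in $K$, and we choose $\theta$ of degree $hn$ over $\F_q$ with $\theta^{q-1}\in K$. Then $f(\theta^j\alpha)$ lies in $\theta^jK$ and takes only $n$ symbols. The matrix has $hn$ columns, and restricting the coefficients to $K$ costs no rate.

This choice of code is our contribution. Once it is made, the most basic tools of the subject suffice, and we prove each of them in the form we need. The decoder is that of Mahdavifar and Vardy \cite{MV12}, which is modelled on the linear-algebraic decoder for folded Reed--Solomon codes (see \cite{GW13}). After a Frobenius twist of the coefficients, as in \cite{WZZ14}, its output is an affine space of constant dimension over $K$. For part (i) we intersect this space with a variant of the Dvir--Lovett set \cite{DL12}, whose exponents are powers of $q$ as in \cite{GWX16}. For part (ii) we append a hash given by random polynomials, following \cite{GW13}.

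Our code is also related to the linearized Reed--Solomon codes of Mart\'inez-Pe\~nas \cite{MP18}: its $h$ square blocks are the blocks of such a codeword, placed side by side. H\"ormann and Bartz \cite{HB} fold those codes within each block, and Shang, Yuan and Zhu \cite{SYZ26} prune the resulting lists with subspace-evasive sets. These works concern the sum-rank metric. We fold across the blocks and measure the rank of the whole matrix.

\subsection{Organization}
Section 2 defines the code and Section 3 reduces the list to a small affine space. Section 4 prunes this space and proves the two parts of Theorem \ref{thm:main}.

\section{Construction of rank-metric codes}
\subsection{Linearized polynomials}
A polynomial $\sum_va_vX^{q^v}$ over an extension of $\F_q$ is called linearized. Its $q$-degree $\deg_q$ is the largest $v$ with $a_v\ne0$. It defines an $\F_q$-linear map, and it is the zero polynomial if it vanishes on an $\F_q$-space whose dimension exceeds its $q$-degree. Algorithms store only the coefficients $a_v$.

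The only outside result we use serves to construct fields: for fixed $q$, an irreducible polynomial of a given degree $m$ over $\F_q$ can be found deterministically in time $\poly(m)$ \cite{Sh90}.

\subsection{Construction}
From now on the hypotheses of Theorem \ref{thm:main} are in force, and
\[
h=r-1,\qquad k=r-c,\qquad K=\F_{q^n},\qquad E=\F_{q^{hn}} .
\]
Write $K=\F_q(\beta)$ with $\beta\ne0$. As for folded Reed--Solomon codes \cite{GR08}, let $\gamma$ generate $\F_r^*$ and let $\xi$ be a root of $X^{r-1}-\gamma$. Our folding element is $\theta=\xi\beta$.

\begin{lemma}\label{lem:theta}
We have $\theta^q\in\theta K$, and $\theta$ has degree $hn$ over $\F_q$.
\end{lemma}
\begin{proof}
From $\xi^r=\gamma\xi$ we get $\theta^{q^v}=\xi\gamma^{\ell v}\beta^{q^v}\in\theta K$. In particular, $\theta^{q^v}=\theta$ if and only if $\gamma^{\ell v}\beta^{q^v}=\beta$. This holds for $v=hn$. Conversely, if it holds for $v$, then taking norms from $K$ to $\F_q$ gives $\gamma^{\ell vn}=1$. Since $\gcd(h,\ell n)=1$, we get $h\mid v$. Then $\beta^{q^v}=\beta$, so $n\mid v$, and hence $hn\mid v$.
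\end{proof}

It follows that $E=K(\theta)=K[X]/(X^h-\gamma)$ and
\[
E=K\oplus\theta K\oplus\dots\oplus\theta^{h-1}K .
\]
Fix an $\F_q$-basis $\alpha_1,\dots,\alpha_n$ of $K$. Cut a matrix $Y\in\MM_{n\times hn}(\F_q)$ into square blocks $(Y_0|\cdots|Y_{h-1})$, and let $Y_j$ act on $\theta^jK$, whose elements we write as row vectors in the basis $\theta^j\alpha_1,\dots,\theta^j\alpha_n$. In this way \emph{we identify $n\times hn$ matrices with the $\F_q$-linear maps $E\to E$ that preserve every $\theta^jK$}. A row vector is in the left kernel of $Y$ exactly when it is in the left kernel of every block, so
\begin{equation}\label{eq:rank}
n-\rank(Y)=\dim_{\F_q}\{\alpha\in K:\;Y(\theta^j\alpha)=0\text{ for }0\le j<h\}.
\end{equation}
Here and below, rank means the rank of the $n\times hn$ matrix.

Let $1\le N\le kn$. To a message $\bx=(x_0,\dots,x_{N-1})\in K^N$ we attach the polynomial
\[
f_\bx(X)=\sum_{v=0}^{N-1}(x_vX)^{q^v}.
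\]
By Lemma \ref{lem:theta}, each $\theta^jK$ is closed under taking $q$th powers, so $f_\bx$ preserves it. The codeword of $\bx$ is the matrix $M_\bx\in\MM_{n\times hn}(\F_q)$ of the map $f_\bx$. The encoding $\bx\mapsto M_\bx$ is $\F_q$-linear and computable in time $\poly(n)$. It is injective because $\deg_qf_\bx<hn=\dim_{\F_q}E$.

\section{List decoding}
Fix a received matrix $Y$ and an integer $e$ with
\begin{equation}\label{eq:e}
0\le e<\frac c{c+1}\left(n-\frac{N-1}k\right).
\end{equation}
We look for the messages $\bx$ with $\rank(Y-M_\bx)\le e$.

\subsection{Interpolation polynomials}
\begin{lemma}\label{lem:interp}
In time $\poly(n)$ one can find linearized polynomials $A_0,A_1,\dots,A_c$ over $E$, with $A_1,\dots,A_c$ not all zero, such that every $\bx\in K^N$ with $\rank(Y-M_\bx)\le e$ satisfies the polynomial identity
\begin{equation}\label{eq:key}
A_0(X)+\sum_{w=1}^cA_w\bigl(f_\bx(\theta^{w-1}X)\bigr)=0 .
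\end{equation}
\end{lemma}
\begin{proof}
Put $D=k(n-e)$. By \eqref{eq:e}, $D\ge N$. We require that $\deg_qA_0<D$, that $\deg_qA_w\le D-N$ for $w\ge1$, and that
\begin{equation}\label{eq:interp}
A_0(z)+\sum_{w=1}^cA_w\bigl(Y(\theta^{w-1}z)\bigr)=0\qquad\text{for all }z\in K\oplus\theta K\oplus\dots\oplus\theta^{k-1}K .
\end{equation}
The left side is $\F_q$-linear in $z$, so \eqref{eq:interp} amounts to $kn$ homogeneous linear equations over $E$ in the coefficients of the $A_w$. By \eqref{eq:e}, the number of coefficients is
\[
D+c(D-N+1)=kn+c(kn-N+1)-(c+1)ke>kn .
\]
Gaussian elimination therefore yields a nonzero solution. If $A_1,\dots,A_c$ were all zero, then $A_0$ would vanish on a space of dimension $kn\ge D$ and would be zero too.

Suppose that $\rank(Y-M_\bx)\le e$. By \eqref{eq:rank} there is an $\F_q$-space $V\subseteq K$ of dimension $n-e$ such that $Y$ and $f_\bx$ agree on $\theta^jV$ for $0\le j<h$. Since $(k-1)+(c-1)=h-1$, it follows from \eqref{eq:interp} that the left side of \eqref{eq:key} vanishes on $V\oplus\theta V\oplus\dots\oplus\theta^{k-1}V$. This space has dimension $D$, while the $q$-degree is less than $D$. Hence \eqref{eq:key} holds.
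\end{proof}

\subsection{Analysis of the list}
\begin{lemma}\label{lem:list}
The set $U$ of solutions $\bx\in K^N$ of \eqref{eq:key} is either empty or an affine $K$-subspace of dimension at most $c-1$.
\end{lemma}
\begin{proof}
Put $T_\bx(X)=\sum_{w=1}^cA_w(f_\bx(\theta^{w-1}X))$. This is additive in $\bx$, and $T_{\lambda\bx}(X)=T_\bx(\lambda X)$ for $\lambda\in K$. So $W=\{\bx:T_\bx=0\}$ is a $K$-subspace, and $U$ is empty or a coset of $W$.

Let $m$ be the largest $q$-degree among $A_1,\dots,A_c$, and write the coefficient of $X^{q^m}$ in $A_w$ as $a_w^{q^m}$ with $a_w\in E$. Then $B(Z)=\sum_{w=1}^ca_wZ^{w-1}$ is a nonzero polynomial of degree at most $c-1$. If $x_v$ is the last nonzero coordinate of $\bx$, the coefficient of $X^{q^{m+v}}$ in $T_\bx$ equals
\[
\sum_{w=1}^ca_w^{q^m}\bigl(x_v\theta^{w-1}\bigr)^{q^{m+v}}=\Bigl(x_v^{q^v}B\bigl(\theta^{q^v}\bigr)\Bigr)^{q^m}.
\]
For $\bx\in W$ this forces $B(\theta^{q^v})=0$. The elements $\theta^{q^v}$, $0\le v<N$, are distinct by Lemma \ref{lem:theta}. Thus the last nonzero coordinate of a vector of $W$ has at most $c-1$ possible positions, and an echelon basis shows that $\dim_KW\le c-1$.
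\end{proof}

\subsection{Decoding radius}
We now choose
\begin{equation}\label{eq:param}
N=\lceil Rhn+\Ge kn\rceil,\qquad e=\lfloor\tau n\rfloor .
\end{equation}
The assumption $\tau\ge0$ means that $Rh+\Ge k\le k$. Hence $N\le kn$ and $\Ge<1$. Condition \eqref{eq:e} holds because
\[
\tau n=\frac c{c+1}\left(n-\frac{Rhn+\Ge kn}k\right)<\frac c{c+1}\left(n-\frac{N-1}k\right).
\]
So every message whose codeword is within distance $\tau n$ of $Y$ lies in the space $U$ of Lemma \ref{lem:list}.

\begin{rmk}\label{rmk:gap}
This remark is not used in the proof, and it refers to the arXiv version of \cite{XY}. The counterpart of Lemma \ref{lem:list} there is Lemma 3.5. Its proof uses the congruence $g(\gamma X)\equiv g(X)^r\pmod{X^{r-1}-\gamma}$ for $g\in K[X]$, which already fails for constants outside $\F_r$.

The gap cannot be closed without changing the code. For $r=3$ and $c=2$, every codeword of \cite{XY} has the form $(G|G)$ with $G$ square. A code of this form and of rate $R$ has $q^{2Rn^2}$ words. There are at least $|\mathrm{GL}_e(\F_q)|\,q^{2e(n-e)}\ge\frac14q^{n^2-(n-e)^2}$ square matrices of rank $e$. Averaging over all centres $(Y_0|Y_0)$, we find a ball of radius $e$ with at least $\frac14q^{2Rn^2-(n-e)^2}$ codewords. For $R=1/6$, the quantity $2R-(1-\tau)^2$ tends to $2/81$ as $\Ge\to0$. So for small $\Ge$ some list at radius $\tau n$ has size $q^{\Omega(n^2)}$, however the messages are pre-encoded.
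\end{rmk}

\section{Pruning the list}
\subsection{A deterministic algorithm}
We restrict the messages to a set that meets every affine $K$-space of small dimension in few points. The construction and its proof adapt those of Dvir and Lovett \cite{DL12}.

Let $d\ge0$ and $u\ge1$ be integers with $du<N$. Give position $v\in\{0,\dots,N-1\}$ the \emph{level} $\mu(v)=\lfloor v/u\rfloor$. There are $b=\lceil N/u\rceil$ levels, each with at most $u$ positions. Since $N\le(q-1)n<|K|$, we can fix distinct $\omega_0,\dots,\omega_{N-1}\in K$. Define
\[
S=\left\{\Bigl(g(\omega_v)^{q^{\mu(v)}}\Bigr)_{0\le v<N}:\;g\in K[X],\ \deg g<N-du\right\}.
\]
This is a Reed--Solomon code with a Frobenius map applied to each coordinate. It is therefore an $\F_q$-subspace of $K^N$ of dimension $n(N-du)$, with an explicit basis.

\begin{lemma}\label{lem:evasive}
Every affine $K$-subspace $U\subseteq K^N$ of dimension at most $d$ satisfies $|S\cap U|\le q^{bd}$.
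\end{lemma}
\begin{proof}
Gaussian elimination gives a set $P$ of at most $d$ pivot positions such that, on $U$, each coordinate $x_v$ is an affine function of the $x_p$ with $p\in P$ and $p\le v$. For $\bx\in S\cap U$ write $x_v=z_v^{q^{\mu(v)}}$, where $z_v=g(\omega_v)$. Then $\bx$ is determined by $\bz=(z_p)_{p\in P}$.

Let $J$ be the set of positions whose level contains no pivot. If $v\in J$, every pivot $p\le v$ has $\mu(p)<\mu(v)$. Hence $x_v$ is a polynomial in $\bz$ of degree less than $q^{\mu(v)}$, and $z_v^{q^b}=x_v^{q^{b-\mu(v)}}$ is a polynomial in $\bz$ of degree less than $q^b$. Since $|J|\ge N-du>\deg g$, Lagrange interpolation expresses each $z_p$ as a fixed linear combination of the $z_v$ with $v\in J$. Raising this to the power $q^b$ gives
\begin{equation}\label{eq:reduce}
z_p^{q^b}=G_p(\bz),\qquad\deg G_p<q^b\qquad(p\in P),
\end{equation}
where the polynomials $G_p$ do not depend on $\bx$.

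Let $\Omega\subseteq K^P$ be the solution set of \eqref{eq:reduce}. The functions $\Omega\to K$ form a space of dimension $|\Omega|$, spanned by monomials. By \eqref{eq:reduce}, a monomial with an exponent of at least $q^b$ agrees on $\Omega$ with a polynomial of smaller total degree. So the monomials with all exponents below $q^b$ already span, and $|S\cap U|\le|\Omega|\le q^{b|P|}$.
\end{proof}

\begin{proof}[\bf Proof of part (i) of the Main Theorem]
Take $N$ and $e$ as in \eqref{eq:param}, and put $d=c-1$ and $u=\lfloor\Ge kn/c\rfloor$. The code is $\mC=\{M_\bx:\bx\in S\}$, where we set $S=K^N$ if $u=0$. As $du\le\Ge kn$, its rate is $(N-du)/(hn)\ge R$.

By Lemmas \ref{lem:interp} and \ref{lem:list}, the messages in the list lie in $S\cap U$, where $U$ is empty or affine of dimension at most $d$ over $K$. If $u\ge1$, then $u\ge\Ge kn/(2c)$, so $b\le2c/\Ge+1$ and $bd\le2c^2/\Ge$. Lemma \ref{lem:evasive} gives $|S\cap U|\le q^{2c^2/\Ge}$. If $u=0$, then $n<c/\Ge$, and $|U|\le q^{nd}$ gives the same bound.

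To decode, compute $A_0,\dots,A_c$. In terms of a basis of $S$, the identity \eqref{eq:key} is a linear system over $\F_q$ of size $\poly(n)$ whose solution set is $S\cap U$. Solve it, run through the solutions, and keep those with $\rank(Y-M_\bx)\le e$. This takes time $\poly(n)\,q^{2c^2/\Ge}=\poly(n,\exp(1/\Ge))$. Construction and encoding take time $\poly(n)$.
\end{proof}

\subsection{A Monte Carlo algorithm}
The lists in part (i) already have constant size. A random hash and a union bound over received words are enough to shorten them.

\begin{proof}[\bf Proof of part (ii) of the Main Theorem]
Apply part (i) with $R+\Ge k/(2h)$ and $\Ge/2$ in place of $R$ and $\Ge$. This leaves $\tau$ unchanged. We obtain a $(\tau,L_0)$-list decodable $\F_q$-linear code $\mC$ with $L_0=q^{4c^2/\Ge}$, whose dimension can be written as $\kappa+s$ with
\[
s=\lfloor\Ge kn^2/2\rfloor,\qquad\kappa\ge Rhn^2 .
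\]
Using a basis, identify $\mC$ with $\F_{q^\kappa}\times\F_q^s$.

Put $L=\lfloor8h/(\Ge k)\rfloor$. Choose independent, uniformly random polynomials $H_1,\dots,H_s\in\F_{q^\kappa}[X]$ of degree at most $L$, and let
\[
H(a)=\bigl(\Tr H_1(a),\dots,\Tr H_s(a)\bigr),\qquad\mC'=\{(a,H(a)):\;a\in\F_{q^\kappa}\}\subseteq\mC,
\]
where $\Tr$ is the trace to $\F_q$. The code $\mC'$ has $q^\kappa$ words, so its rate is at least $R$.

By Lagrange interpolation, the values of $H$ at any $L+1$ distinct points are independent and uniform in $\F_q^s$. Thus $L+1$ given distinct words of $\mC$ all lie in $\mC'$ with probability at most $q^{-s(L+1)}$; the probability is zero if two of them have the same first component. There are $q^{hn^2}$ received words, and each has at most $L_0$ words of $\mC$ in its list. Therefore
\[
\Pr\bigl[\mC'\text{ is not $(\tau,L)$-list decodable}\bigr]\le q^{hn^2}\bigl(L_0q^{-s}\bigr)^{L+1}.
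\]
For $n\ge5c/\Ge$ we have $\Ge kn^2/4\ge4c^2/\Ge+1$, and so $L_0q^{-s}\le q^{-\Ge kn^2/4}$. Since $L+1\ge8h/(\Ge k)$, the probability is at most $q^{hn^2-2hn^2}=q^{-hn^2}$.

Sampling and evaluating $H$ take time $\poly(n,1/\Ge)$. To decode $\mC'$, run the decoder of $\mC$ and keep the words of the form $(a,H(a))$. The total time is $\poly(n,\exp(1/\Ge))$.
\end{proof}

\end{document}
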